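\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\jv}{\langle v\rangle}

\begin{document}
\title[Vlasov--Poisson without the flatness condition]{Global classical solutions of the Vlasov--Poisson system in convex domains without the flatness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global classical solutions of the three-dimensional Vlasov--Poisson system in a bounded convex domain, with specular reflection and a grounded wall, for data that need not be flat near the singular set. In uniformly convex domains, polynomial decay in velocity can replace compact support. The solutions are continuous everywhere and $C^1$ off the singular set, and we show that they need not be Lipschitz up to it. Uniqueness and regularity up to the singular set are obtained for compactly supported data that decay exponentially at that set.
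\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded convex domain with inner unit normal $\nu$. A plasma enclosed by a grounded reflecting wall is described by
\begin{gather}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0\quad\text{in }[0,\infty)\times\Omega\times\R^3,\label{V}\\
E=\nabla_x\phi,\qquad \Delta\phi=\rho=\int f\,dv\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega,\label{P}\\
f(0,x,v)=f_0(x,v)\ge0,\label{I}\\
f(t,x,v)=f(t,x,v^*)\quad\text{for }x\in\partial\Omega,\qquad v^*=v-2(v\cdot\nu)\nu.\label{S}
\end{gather}
Our aim is a global classical theory in which particles are allowed on and near the singular set
\[
\Gamma=\{(x,v)\in\partial\Omega\times\R^3:\ v\cdot\nu(x)=0\}.
\]

In the whole space, global classical solutions for large data are due to Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}; see also Schaeffer \cite{Sch}. Guo showed that a boundary can create singularities \cite{G95}, and treated the half-space with the Neumann condition \cite{G94}. Hwang and Vel\'azquez treated the half-space with the Dirichlet condition \cite{HV09} and convex domains with the Neumann condition \cite{HV10}.

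For \eqref{V}--\eqref{S}, Hwang, Jung and Vel\'azquez \cite{HJV} proved global existence and uniqueness for $C^{1,\mu}$ data in convex $C^5$ domains. Cesbron and Iacobelli \cite{CI} reached uniformly convex $C^{2,1}$ domains. Recently Wu \cite{Wu} covered convex $C^3$ domains and also proved propagation of moments for weak solutions. For the Lagrangian structure of weak solutions see \cite{FR}.

These results on classical solutions in bounded domains require $f_0$ to have compact support and to be \emph{flat}, that is, constant near $\Gamma$. Since $\Gamma$ is connected and unbounded, $f_0$ must then vanish near $\Gamma$. A Maxwellian, for example, is excluded on both counts.

We remove the flatness condition from the existence theorem in every convex $C^3$ domain. In uniformly convex $C^4$ domains we also remove the condition of compact support (Theorem \ref{main}). The solutions are $C^1$ away from $\Gamma$. This restriction is necessary: without flatness, the regularity up to $\Gamma$ asserted in \cite{HJV} is false (Theorem \ref{counter}). That regularity, together with uniqueness, does hold when flatness is weakened to exponential decay at $\Gamma$ (Theorem \ref{unique}). We do not prove uniqueness for general data, and in this respect the paper falls short of a complete well-posedness theory.

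The difficulty is that, under the Dirichlet condition, the force pressing the particles against the wall is itself an unknown. A particle at kinetic distance $\sigma$ from $\Gamma$ bounces about $1/\sigma$ times. If the force is only $C^1$, the bound we obtain for $\nabla f$ along its path is $\exp(C\sigma^{-1/2})$. An exponential weight of this type was used by Cao and Kim \cite{CK} for the Vlasov--Maxwell system in a half-space. Power-like bounds are known for free billiards \cite{GKTT}. The exponential bound gives no H\"older estimate for $\rho$, so the usual scheme does not close.

Our main observation is that the \emph{logarithm} of this bound is integrable in velocity. This makes $\rho$ Dini continuous, which is enough for a $C^1$ field, and it leads to a linear Gronwall inequality. For unbounded velocities we prove a Velocity Lemma whose constants do not depend on the speed. It combines the functional of \cite{HJV} with an adiabatic invariant of the kind introduced by Lazutkin \cite{La} for convex billiards.

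Section 2 contains the notation and the main results. The Velocity Lemma and the linear problem are treated in Section 3. In Section 4 we construct approximate solutions and estimate their fields. In Section 5 we bound the velocities and prove global existence. Section 6 concerns the behaviour at the singular set.

\section{Main Results}

Let $\partial\Omega\in C^3$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $S=-d\nu\ge0$ be the shape operator, extended by $S\nu=0$. Fix $r_0\in(0,1)$ so small that the projection onto $\partial\Omega$ is $C^2$ on $\{d\le2r_0\}$. For $r=d(x)<r_0$ we write
\[
x=y+r\nu(y),\qquad v=w+u\nu(y),\qquad z=(y,w)\in M:=T\partial\Omega\subset\R^6 .
\]
Thus $\Gamma=\{r=u=0\}$, and the reflection is $u\mapsto-u$. A function satisfying \eqref{S} is called \emph{specular}. With $\jv=(1+|v|^2)^{1/2}$, the kinetic distance to $\Gamma$ is
\[
\sigma(x,v)=\min\{1,\,|u|+\jv\sqrt r\}\quad\text{if }d(x)<r_0,\qquad \sigma(x,v)=1\quad\text{otherwise}.
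\]

\begin{lem}\label{coord}
Put $S_r=S(I-rS)^{-1}$ and $E_\parallel=E-(E\cdot\nu)\nu$. For $r<r_0$, equation \eqref{V} reads
\[
\partial_tf+b\cdot\nabla_zf+u\,\partial_rf-F\,\partial_uf=0,
\]
where
\[
F=w\cdot S_rw-E\cdot\nu,\qquad b=\big((I-rS)^{-1}w,\ E_\parallel+uS_rw+(w\cdot S_rw)\nu\big).
\]
\end{lem}

\begin{proof}
From $\dot x=v$ we get $\dot r=u$ and $\dot y=(I-rS)^{-1}w$, so $\dot\nu=-S_rw$. Insert this in $\dot v=E$ and use $\dot w\cdot\nu=-w\cdot\dot\nu$.
\end{proof}

Our assumptions are as follows.

\smallskip
1. \textbf{Compatibility conditions.} The datum $f_0\in C^1(\Ob\times\R^3)$ is nonnegative, and
\begin{equation}\label{comp}
f_0\quad\text{and}\quad v\cdot\nabla_xf_0+E(0,x)\cdot\nabla_vf_0\quad\text{are specular}.
\end{equation}
These conditions are necessary for a $C^1$ solution, because the two functions are $f$ and $-\partial_tf$ at $t=0$.

\smallskip
2. \textbf{Domain and decay.} One of the following holds.
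\begin{itemize}
\item[(I)] $\partial\Omega\in C^3$, and $f_0$ has compact support in $\Ob\times\R^3$. In this case we set $m=8$.
\item[(II)] $\partial\Omega\in C^4$ has positive principal curvatures, and $f_0+|\nabla f_0|\le C\jv^{-m}$ for some $m>7$.
\end{itemize}

\smallskip
A \emph{global classical solution} is a function $f\ge0$ with the following properties for every $T>0$:
\begin{gather*}
f\in C([0,T]\times\Ob\times\R^3)\cap C^1\big([0,T]\times((\Ob\times\R^3)\setminus\Gamma)\big),\\
\jv^mf\text{ is bounded on }[0,T]\times\Ob\times\R^3,\qquad E\in C^1([0,T]\times\Ob),
\end{gather*}
and \eqref{V}--\eqref{S} hold pointwise off $\Gamma$. Below, $\nabla f$ denotes the gradient in $(t,x,v)$.

\begin{thm}[Global existence]\label{main}
Let $\Omega$ be bounded and convex. Assume \eqref{comp} and either \textup{(I)} or \textup{(II)}. Then \eqref{V}--\eqref{S} has a global classical solution. It conserves mass and energy, and on $[0,T]$ it satisfies
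\begin{equation}\label{maingrad}
|\nabla f(t,x,v)|\le\jv^{-m}\exp\big(C_T\jv^3\sigma(x,v)^{-1/2}\big).
\end{equation}
In case \textup{(I)} it has compact support on $[0,T]$.
\end{thm}

\begin{rem}
Case (II) includes the local Maxwellians $\rho_0(x)e^{-|v|^2/2}$ with $0\le\rho_0\in C^1(\Ob)$ and $\partial_\nu\rho_0=\rho_0\,E(0)\cdot\nu$ on $\partial\Omega$. If the second condition in \eqref{comp} is dropped, the proof gives the same theorem with $f$ locally Lipschitz off $\Gamma$ instead of $C^1$.
\end{rem}

\begin{thm}[Uniqueness and regularity up to $\Gamma$]\label{unique}
Assume \eqref{comp}, \textup{(I)} and $\partial\Omega\in C^4$. Suppose that for some $C,c>0$
\begin{equation}\label{expflat}
|\nabla f_0|\le C\exp(-c\,\sigma^{-1/2}).
\end{equation}
Then the global classical solution is unique and belongs to $C^1([0,\infty)\times\Ob\times\R^3)$. If moreover $f_0\in C^{1,\mu}$ with $0<\mu<1$, then $f\in C^{1,\lambda}([0,T]\times\Ob\times\R^3)$ and $\phi\in L^\infty(0,T;C^{3,\lambda}(\Ob))$ for all $T>0$ and $\lambda<\mu/3$.
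\end{thm}

\begin{thm}[The singular set must be excluded]\label{counter}
Let $\Omega$ be any bounded convex $C^4$ domain and let $0<\mu<1$. There is a compactly supported $f_0\ge0$ in $C^{1,\mu}(\Ob\times\R^3)$, with $f_0=0$ and $\nabla f_0=0$ on $\partial\Omega\times\R^3$, for which \eqref{V}--\eqref{S} has no compactly supported Lipschitz solution on any interval $[0,T]$.
\end{thm}

The case $f_0\equiv0$ is trivial, and we exclude it from now on.

\section{Velocity Lemma and Linear Problem}

Fix $T,M_0,L_0>0$. We call a potential $\phi$ \emph{admissible} if it is the Dirichlet solution of $\Delta\phi=\rho$, where
\[
\rho\ge0,\qquad\int_\Omega\rho\,dx\ge M_0,\qquad\rho+|j|\le L_0,\qquad\partial_t\rho+\nabla\cdot j=0,
\]
and where $\rho$ and $j$ are continuous on $[0,T]\times\Ob$ and Dini continuous in $x$, uniformly in $t$. Let $\omega_t$ be the modulus of continuity of $(\rho,j)(t,\cdot)$, and set
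\[
A(t)=1+\|\nabla_{t,x}E(t)\|_{L^\infty(\Omega)}.
\]
In case (I) we consider only characteristics whose speed is below a fixed bound. In case (II) we consider all of them. Unless otherwise stated, constants in this section depend only on $\Omega,T,M_0,L_0$ and, in case (I), on that bound. They do not depend on $A$ or $\omega_t$.

\begin{lem}\label{field}
If $\phi$ is admissible, then $E\in C^1([0,T]\times\Ob)$, $|E|\le C$, and
\begin{equation}\label{dini}
A(t)\le C+C\int_0^1\omega_t(h)\frac{dh}h .
\end{equation}
There are $c,r_1>0$ such that, for $r\le r_1$,
\begin{equation}\label{wall}
-E\cdot\nu\ge c,\qquad cr\le-\phi\le Cr,\qquad|\partial_t\phi|+|E_\parallel|\le Cr\min\{A(t),\log(e+1/r)\}.
\end{equation}
If $\rho,j\in C^{\beta'}([0,T]\times\Ob)$ with $0<\beta'\le1$, then $\nabla_{t,x}E\in C^\beta([0,T]\times\Ob)$ for every $\beta<\beta'$.
\end{lem}

\begin{proof}
We use the classical bounds for the Green function $G(x,x')$ of $\Delta$ (see \cite{GW,Zh} and the Schauder estimates in \cite{GT}):
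\begin{gather*}
|\nabla_xG|+|\nabla_{x'}G|\le C|x-x'|^{-2},\qquad|\nabla_x^2G|+|\nabla_x\nabla_{x'}G|\le C|x-x'|^{-3},\\
-G\ge c\,d(x)d(x').
\end{gather*}
We have $\phi=\int G\rho\,dx'$ and $\partial_t\phi=\int\nabla_{x'}G\cdot j\,dx'$. Let $\psi$ be the Dirichlet solution of $\Delta\psi=1$. Since $\int\nabla_{x'}G\,dx'=0$,
\begin{align*}
\nabla^2\phi(x)&=\rho(x)\nabla^2\psi(x)+\int\nabla_x^2G\,(\rho(x')-\rho(x))\,dx',\\
\nabla\partial_t\phi(x)&=\int\nabla_x\nabla_{x'}G\,(j(x')-j(x))\,dx'.
\end{align*}
These integrals converge uniformly. This gives $E\in C^1$ and \eqref{dini}.

To compare the values of $E$ or $\partial_t\phi$ at two points a distance $h$ apart, split the integral at $|x-x'|=2h$. This shows that both have modulus of continuity $Ch\log(e+1/h)$ in $x$. As $\partial_t\phi$ and $E_\parallel$ vanish on $\partial\Omega$, the last bound in \eqref{wall} follows.

The bounds on $\rho$ give $\int\rho\,d\,dx\ge c$, so $-\phi\ge c\,d$. Hence $-E\cdot\nu\ge c$ on $\partial\Omega$, and also nearby by the modulus of continuity of $E$.

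For the last assertion we use the Schauder estimates $\|\phi\|_{C^{2,\gamma}}\le C\|\rho\|_{C^\gamma}$ and $\|\partial_t\phi\|_{C^{1,\gamma}}\le C\|j\|_{C^\gamma}$. We apply them at each time with $\gamma=\beta$, and to differences in time with $\gamma$ small.
\end{proof}

A characteristic $Z(s)=(X(s),V(s))$ solves $\dot X=V$, $\dot V=E(s,X)$, with $V$ replaced by $V^*$ at the wall. We write $\sigma(s)=\sigma(Z(s))$ and $R=1+\max_{[0,T]}|V|$. Since $E$ is bounded and reflections preserve speed, $R\simeq\langle V(s)\rangle$ for all $s$.

We fix a small constant $\sigma_0$ with $\sigma_0^2<\min\{r_0,r_1\}$ and call $\{\sigma\le\sigma_0\}$ \emph{the layer}. In both cases (I) and (II), the following relations hold in the layer:
\begin{equation}\label{sizes}
\kappa:=w\cdot Sw,\qquad F\simeq1+\kappa\simeq R^2,\qquad H:=u^2+2rF\simeq\sigma^2,\qquad R^2r\le C\sigma^2 .
\end{equation}

\begin{lem}[Velocity Lemma]\label{vel}
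A characteristic through a point outside $\Gamma$ is defined on $[0,T]$ and has finitely many reflections, all transversal. For $s,t\in[0,T]$,
\begin{equation}\label{vel1}
\sigma(s)\ge c\,\sigma(t)^{\exp(C|t-s|)},
\end{equation}
\begin{equation}\label{vel2}
\sigma(s)\ge c\,\sigma(t)\exp\Big(-C\Big|\int_s^tA\Big|\Big).
\end{equation}
\end{lem}

\begin{proof}
As in \cite{HJV}, consider in the layer the quantity $\alpha=u^2-2\phi+2r\kappa\simeq\sigma^2$. It is continuous at reflections. Put $\ell=\min\{A,\log(1/\alpha)\}\ge1$.

Let $b_0=(w,\kappa\nu)$ be the geodesic field on $M$, and let $\kappa'=b_0\cdot\nabla_z\kappa=O(R^3)$. In the layer $b-b_0=(O(Rr),O(R))$, so $\dot\kappa=\kappa'+O(R^2)$. By Lemma \ref{coord},
\[
\dot\alpha=-2u\,w\cdot(S_r-S)w-2\partial_t\phi-2w\cdot E_\parallel+2r\dot\kappa .
\]
Since $r\le C\alpha/R^2$, we have $Rr\min\{A,\log(e+1/r)\}\le C\alpha\ell$. Hence \eqref{wall} gives
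\begin{equation}\label{alpha}
\dot\alpha=2r\kappa'+O(\alpha\ell).
\end{equation}
In case (I) we put $J=\log\alpha$, and we obtain $|\dot J|\le C\ell$.

In case (II) the term $2r\kappa'/\alpha$ can be as large as $R$, and we cancel it with a corrector. Let
\[
\theta=\frac{ru}\alpha=O(R^{-2}),\qquad\gamma=\frac{\kappa'}{1+\kappa}=O(R).
\]
Since $\partial\Omega\in C^4$, we have $\dot\gamma=O(R^2)$. Moreover $\frac d{ds}\log(1+\kappa)=\gamma+O(1)$. From $u^2=\alpha-2r\kappa+O(r)$, $rF=r\kappa+O(r)$ and \eqref{alpha} we find
\[
\dot\theta=\frac{u^2-rF}{\alpha}-\theta\,\frac{\dot\alpha}\alpha=1-\frac{3r(1+\kappa)}\alpha+O(\ell/R).
\]
Now define
\[
J=\log\alpha-\frac23\log\frac{1+\kappa}{R^2}+\frac23\gamma\theta .
\]
This function is continuous at reflections, because $\theta=0$ there. Its derivative is
\[
\dot J=\frac{2r\kappa'}\alpha-\frac23\gamma+\frac23\gamma\Big(1-\frac{3r(1+\kappa)}\alpha\Big)+O(\ell)=O(\ell).
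\]

In both cases, then, $J=2\log\sigma+O(1)$ and $|\dot J|\le C\min\{A,|J|\}$, provided $\sigma_0$ is small. Integration gives \eqref{vel1} and \eqref{vel2} if the characteristic stays in the layer between $t$ and $s$. Otherwise, either $\sigma(s)\ge\sigma_0$ and there is nothing to prove, or we integrate from the time nearest to $s$ at which $\sigma=\sigma_0$.

In particular $|u|$ stays bounded below at reflections. Since $|\dot u|\le CR^2$, two consecutive reflections are at least $c|u|/R^2$ apart in time. So reflections do not accumulate.
\end{proof}

The flow $Z(s;t,x,v)$ is therefore defined off $\Gamma$, and it preserves Lebesgue measure. We turn to the linear problem.

\begin{thm}\label{linear}
Let $\phi$ be admissible, and let $f_0$ be specular and locally Lipschitz on $\Ob\times\R^3$. Then $f(t,x,v)=f_0(Z(0;t,x,v))$ is the only solution of \eqref{V}, \eqref{I}, \eqref{S} that is locally Lipschitz off $\Gamma$. It extends continuously to $\Gamma$. Along almost every characteristic,
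\begin{equation}\label{grad}
|\nabla f(t,Z(t))|\le|\nabla f_0(Z(0))|\exp\Big(CR^3\sigma_*^{-1/2}\Big(1+\int_0^tA\Big)\Big),\qquad\sigma_*=\min_{[0,t]}\sigma .
\end{equation}
If $f_0\in C^1$ satisfies \eqref{comp}, then $f$ is $C^1$ off $\Gamma$.
\end{thm}

\begin{proof}
\textbf{Step 1. Representation.} Reflections are transversal, so by the implicit function theorem the backward flow is piecewise $C^1$ off $\Gamma$. It jumps only where the point $Z(t)$ or $Z(0)$ lies at the wall, and the jump is a reflection. Since $f_0$ is specular, $f$ is locally Lipschitz off $\Gamma$. Conversely, a locally Lipschitz specular solution is constant along characteristics.

If $(x,v)$ tends to a point of $\Gamma$, then $\sigma(s)\to0$ uniformly by \eqref{vel2}, and $b-b_0\to0$. So $z(s)$ converges to a geodesic trajectory. This proves continuity at $\Gamma$.

\textbf{Step 2. Equations for the derivatives.} Consider a characteristic that starts at an interior point where $f_0$ is differentiable. Between reflections, the differential of $f$ along it is transported by the linearized flow.

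Let $e_i(y)$, $i=1,2,3$, be the projections of the standard basis onto $T_y\partial\Omega$. The $C^1$ vector fields
\[
Y_i=(e_i,(e_i\cdot Sw)\nu),\qquad Y_{3+i}=(0,e_i)
\]
span the tangent spaces of $M$. Indeed, a tangent vector $\xi$ equals $\sum\xi^iY_i$, where the $\xi^i$ are the Cartesian components of its $y$-part and of the tangential component of its $w$-part. With $Y_0=\partial_t$, put
\[
p_a=Y_af,\qquad F_a=Y_aF\quad(0\le a\le6),\qquad q=\partial_rf,\qquad k=\partial_uf .
\]
The equation itself says that
\begin{equation}\label{g}
g:=uq-Fk=-p_0-\sum_ib^ip_i=O(R^2)|p| .
\end{equation}
The quantities $F_a$, $\partial_rF$, $\partial_rb$ and $[Y_a,b]$ are $O(R^2A)$. Also $\partial_ub=O(R)$ and $\partial_uF=0$. Commuting with the transport operator, we get
\[
\dot p_a=F_ak+O(R^2A)|p|,\qquad\dot q=(\partial_rF)k+O(R^2A)|p|,\qquad\dot k=-q+O(R)|p| .
\]
At a reflection, differentiation of \eqref{S} shows that $p$ is continuous and that $k$ changes sign. The new value of $q$ is then determined by \eqref{g}.

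\textbf{Step 3. Characteristics that leave the layer.} Suppose $\sigma>\sigma_0$ at some time in $[0,t]$. By \eqref{vel1}, $\sigma\ge c$ at all times, so there are at most $CR^2$ reflections. Each of them multiplies $|\nabla f|$ by at most $CR^C$. Between them, $|\frac d{ds}\nabla f|\le CA|\nabla f|$. Since $|\nabla f(0)|\le CR|\nabla f_0|$, this gives \eqref{grad}.

\textbf{Step 4. Characteristics in the layer.} We introduce
\[
B=2rq+uk .
\]
Like $p$, this quantity is continuous at reflections. Solving for $k$ and $q$ gives
\begin{equation}\label{kq}
k=\frac{uB-2rg}H,\qquad q=\frac{FB+ug}H .
\end{equation}
By \eqref{sizes}, $|k|\le C(|B|/\sigma+|p|)$. The equations of Step 2 give
\[
\dot B=g+2r(\partial_rF)k+O(rR^2A+|u|R)|p| .
\]
Substituting \eqref{kq}, and the right side of \eqref{g} for $g$, we obtain a closed linear system for $(p,B)$, without jumps:
\begin{equation}\label{sys}
\dot p_a=F_a\frac uH\,B+O(R^2A)|p|,\qquad\dot B=g+O(RA\sigma)(|p|+|B|).
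\end{equation}
In particular
\[
|\dot p|\le CR^2A\,(|B|/\sigma_*+|p|),\qquad|\dot B|\le CR^2A\,(|p|+|B|).
\]
So $|p|+\sigma_*^{-1/2}|B|$ grows at a rate at most $CR^2A\sigma_*^{-1/2}$. By \eqref{kq}, this quantity is comparable to $|\nabla f|$ up to a factor $C(R/\sigma_*)^C$. This proves \eqref{grad}.

\textbf{Step 5. Continuity of the gradient.} If $f_0\in C^1$, then $f$ is $C^1$ off $\Gamma$, except possibly across the hypersurfaces formed by the characteristics that are at the wall at $t=0$. On each side of such a hypersurface, $f$ is $C^1$ up to it.

Along one of these characteristics, the two one-sided gradients solve the same linear equations. Their initial values are computed from $f_0$ at $(x,v)$ and, through the reflection rule of Step 2, at $(x,v^*)$. The first condition in \eqref{comp} makes the two values of $p_1,\dots,p_6$ and of $k$ agree. The second does the same for $p_0$. The two values of $q$ then agree by \eqref{g}. Hence $\nabla f$ is continuous.
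\end{proof}

The singular coefficient $u/H$ in \eqref{sys} oscillates. For a smoother field this improves the exponent $1/2$. The next lemma is used only in Section 6.

\begin{lem}\label{refined}
In case \textup{(I)}, suppose that $\partial\Omega\in C^4$ and $\nabla_{t,x}E\in C^\beta$ with $0<\beta<1$. Constants may now depend on this H\"older norm. Consider a characteristic with $\varsigma=\sigma(0)$ small, and put $K=\varsigma^{-(1-\beta)/2}$. For every solution $(p,B)$ of \eqref{sys} there is $P=p+O(|B|)$ such that
\[
|\dot P|\le C(|P|+K^2|B|),\qquad|\dot B|\le C(|P|+|B|).
\]
Consequently $N=|P|+K|B|$ satisfies $N(t)\le e^{CK|t-s|}N(s)$ for $s,t\in[0,T]$.
\end{lem}

\begin{proof}
By \eqref{vel2}, $\sigma(s)\simeq\varsigma$ on $[0,T]$. The function $F_a$ depends only on $(t,z,r)$, so it is $\beta$-H\"older along the characteristic. Let $\tilde F_a(s)$ be its mollification in $s$ at scale $\varsigma$. Then $|F_a-\tilde F_a|\le C\varsigma^\beta$ and $|\tilde F_a'|\le CK^2$.

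Put $P_a=p_a-\tilde F_a\,rB/H$. We have $\dot r=u$, $r/H=O(1)$ and $\dot H=2r\dot F=O(H)$. Therefore
\[
\dot P_a=(F_a-\tilde F_a)\frac uH\,B-\tilde F_a'\frac rH\,B+O(|p|+|B|)=O(K^2|B|+|P|).
\]
The bound for $\dot B$ follows from \eqref{sys}. Together they give $|\dot N|\le CKN$.
\end{proof}

\section{Iterative approach for the nonlinear problem}

We call a datum \emph{regular} if it is nonnegative, Lipschitz, specular and compactly supported, and vanishes near $\Gamma$. A solution on $[0,T]$ is \emph{regular} if it has the same properties there. For such a solution, $\rho$ and $j=\int vf\,dv$ are Lipschitz, so the potential is admissible. The usual integrations by parts show that it conserves the mass and the energy $\iint|v|^2f+\int|E|^2$.

We first construct regular solutions, and then prove estimates that do not depend on their distance from $\Gamma$. Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For small $\delta$ define the specular cutoff
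\[
\chi_\delta=\chi(\delta|v|)\Big(1-\chi\big(\delta^{-2}(u^2+\jv^2r)\big)\Big),
\]
where the second factor is $1$ for $d(x)\ge r_0$.

\subsection{Local solutions for regular data}

The following $L^1$ estimate is of the type used in \cite{LP,CI}.

\begin{lem}\label{L1}
Let $f$ and $\tilde f$ solve \eqref{V}, \eqref{I}, \eqref{S} on $[0,T]$ with the same datum and with bounded fields $E$ and $\tilde E$. Suppose that $f$ is Lipschitz with compact support. Suppose that $\tilde f$ is locally Lipschitz off $\Gamma$ and that $\jv^m\tilde f$ is bounded. Then
\[
\|(f-\tilde f)(t)\|_{L^1}\le C\int_0^t\|(E-\tilde E)(s)\|_{L^1}\,ds,
\]
where $C$ depends only on the Lipschitz constant and the support of $f$.
\end{lem}

\begin{proof}
Let $\tilde D=\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v$. Almost everywhere, $\tilde D|f-\tilde f|\le|E-\tilde E||\nabla_vf|$. Multiply by $\chi_\delta$ and integrate. The boundary term vanishes by \eqref{S}.

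The derivative of the first factor of $\chi_\delta$ is $O(\delta)$. That of the second factor is $O(\jv^2/\delta)$, and is supported where $|u|\le C\delta$ and $r\le C\delta^2$. So the term containing $\tilde D\chi_\delta$ tends to zero with $\delta$.
\end{proof}

By the bound on $\nabla_xG$, fields given by \eqref{P} satisfy
\begin{equation}\label{easy}
\|E\|_{L^1}\le C\|\rho\|_{L^1},\qquad\|E\|_{L^\infty}\le C\|\rho\|_{L^1}^{1/3}\|\rho\|_{L^\infty}^{2/3}.
\end{equation}

\begin{prop}\label{local}
A regular datum supported in $|v|\le Q_0$ generates a regular solution on an interval $[0,T_0]$, where $T_0>0$ depends only on $\Omega$, $Q_0$ and $\|f_0\|_\infty$.
\end{prop}

\begin{proof}
Start with $\rho^0=\int f_0\,dv$ and $j^0=0$. Let $f^n$ be the solution given by Theorem \ref{linear} for the potential of $\rho^{n-1}$, and let $\rho^n,j^n$ be its density and current. The mass and the supremum norm are preserved. By \eqref{easy} and induction, all $f^n$ are supported in $|v|\le Q_0+1$ on an interval $[0,T_0]$ as in the statement.

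The constants of Section 3, case (I), are therefore independent of $n$. By \eqref{vel1}, all $f^n$ vanish on a fixed neighbourhood of $\Gamma$. Hence \eqref{grad} and \eqref{dini} give
\[
A^n(t)\le C\log\big(e+\|\nabla f^n(t)\|_\infty\big)\le C+C\int_0^tA^{n-1}.
\]
So $A^n$ and $\|\nabla f^n\|_\infty$ are bounded uniformly in $n$. By Lemma \ref{L1} and \eqref{easy},
\[
\|(f^{n+1}-f^n)(t)\|_{L^1}\le C\int_0^t\|(f^n-f^{n-1})(s)\|_{L^1}\,ds .
\]
Thus $f^n$ converges in $C([0,T_0];L^1)$, and hence uniformly. The limit is a regular solution.
\end{proof}

\subsection{A uniform bound for the gradient of the field}

The next proposition takes the place of the flatness condition.

\begin{prop}\label{key}
Let $\Omega$ be as in \textup{(I)} or \textup{(II)}, and let $f$ be a regular solution on $[0,T]$ with mass at least $M_0$. Suppose that
\[
f\le C_0\jv^{-m}\ \text{ on }[0,T],\qquad|\nabla f_0|\le C_0\jv^{2-m}\sigma^{-2}.
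\]
In case \textup{(I)}, suppose also that $f=0$ for $|v|\ge C_0$. Then $A\le C$ on $[0,T]$, the bound \eqref{maingrad} holds almost everywhere, and $\omega_t\le\omega$ for a Dini modulus $\omega$. The constants and $\omega$ depend only on $\Omega,T,M_0,C_0,m$.
\end{prop}

\begin{proof}
The constants of Section 3 are controlled by the stated quantities. Choose $\tau>0$ such that $e^{C\tau}\le3/2$, where $C$ is the constant in \eqref{vel1}. We show by induction on $l$ that $A\le C_l$ on $[0,l\tau]\cap[0,T]$.

Let $t\in[l\tau,(l+1)\tau]$. We apply \eqref{vel1} on $[l\tau,t]$. On $[0,l\tau]$ we apply \eqref{vel2} and the induction hypothesis. This shows that the characteristic through $(t,x,v)$ has $\sigma_*\ge c_l\,\sigma(x,v)^{3/2}$. Hence \eqref{grad} gives
\begin{equation}\label{34}
|\nabla f(t,x,v)|\le\jv^{-m}\exp\big(\Lambda\jv^3\sigma^{-3/4}\big),\qquad\Lambda=C_l'\Big(1+\int_0^tA\Big)\ge1 .
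\end{equation}

Let $x,x'\in\Ob$ with $|x-x'|\le h\le r_0$. If the segment $[x,x']$ meets $\{d<r_0\}$, let $e$ be the value of $\nabla d$ at one such point. Otherwise let $e$ be any unit vector. Put $\eta(v)=\min\{1,|v\cdot e|\}$. Since $\nabla d$ is Lipschitz near the wall, $\sigma(\cdot,v)\ge\eta-C_1\jv h$ on the segment. We claim that
\[
|f(t,x,v)-f(t,x',v)|\le C\jv^{-m}\min\big\{1,\ h\exp\big(2\Lambda\jv^3\eta^{-3/4}\big)\big\}.
\]
If $\eta\ge2C_1\jv h$, this follows from \eqref{34} and the bound on $f$. If $\eta<2C_1\jv h$, the minimum is bounded below by a positive constant, because the exponential is at least $c\jv/\eta$. The claim then follows from the bound on $f$ alone.

Multiply by $\jv$ and integrate in $v$. After a rotation we may take $\eta=\min\{1,|v_1|\}$, and we obtain
\[
\omega_t(h)\le C\int\jv^{1-m}\min\big\{1,\ h\exp\big(2\Lambda\jv^3\eta^{-3/4}\big)\big\}\,dv .
\]
For $L\ge1$ we have $\int_0^1\min\{1,hL\}\,dh/h=1+\log L$. Since $m>7$, it follows from \eqref{dini} that
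\[
A(t)\le C+C\Lambda\int\jv^{4-m}\eta^{-3/4}\,dv\le C_l''\Big(1+\int_0^tA\Big).
\]
Gronwall's inequality completes the induction step.

After finitely many steps, $A$ and $\Lambda$ are bounded on $[0,T]$, and the estimate for $\omega_t$ defines $\omega$. Finally \eqref{vel2} now gives $\sigma_*\ge c\sigma$, so \eqref{grad} yields \eqref{maingrad}.
\end{proof}

\section{Global bound for the velocities}

For a regular solution on $[0,T]$, let $Q\ge1$ be the smallest number such that
\[
|V(t)|\le2|V(s)|+Q
\]
for all characteristics off $\Gamma$ and all $s,t\in[0,T]$. We need a bound for $Q$ that depends neither on derivatives of $f_0$ nor on its support. Such a bound can also be deduced from the field estimate in \cite{Wu}. We give a direct proof by the method of Pfaffelmoser and Schaeffer \cite{Pf,Sch}, which was adapted to convex domains in \cite{HV10}.

\begin{thm}\label{Qbound}
Let $\partial\Omega\in C^3$. If $f$ is a regular solution on $[0,T]$ and $f_0\le C_0\jv^{-m}$ with $m>7$, then $Q\le C(\Omega,T,C_0,m)$. The constant is nondecreasing in $T$.
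\end{thm}

\begin{proof}
The mass, the kinetic energy and $\|f\|_\infty$ are bounded in terms of the data. If $|V(t)|\ge2Q$, then $|V(0)|\ge|V(t)|/4$. Therefore
\begin{equation}\label{tail}
f(t,x,v)\le C\jv^{-m}\quad\text{for }|v|\ge2Q .
\end{equation}
Hence $\rho\le CQ^3$, and $|E|\le CQ^2$ by \eqref{easy}. We claim that if $R\ge Q$ is large and a characteristic $(\hat X,\hat V)$ has speed at most $R$, then
\begin{equation}\label{claim}
\int_0^T|E(s,\hat X(s))|\,ds\le C(1+T)R^{4/5}\log^2R .
\end{equation}

Assume this for the moment. Choose $R_1\ge2$ such that the right side is at most $R/2$ for $R\ge R_1$, and suppose that $Q>R_1$. A characteristic with maximal speed $R\ge Q$ has speed at least $R/2$ at all times. For any other characteristic, the speed varies by at most $Q/2$. So $Q/2$ also has the property defining $Q$, which is a contradiction. Thus $Q\le R_1$.

To prove \eqref{claim}, we work on an interval $I$ of length at most $\Delta=R^{-8/5}$, starting at a time $t_0$. We use $|E(x)|\le C\int\rho(x')|x-x'|^{-2}dx'$.

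By \eqref{tail}, the particles with speed above $2R$ produce a bounded field. The others have speed at most $5R$ at all times, so they move by at most $5R^{-3/5}$ during $I$. Those that start farther than $r_0/4$ from $\hat X(t_0)$ also produce a bounded field at $\hat X$. It remains to consider the nearby particles.

If $d(\hat X(t_0))\ge r_0/2$, none of them is reflected during $I$, and we put $W=V$. Otherwise they all stay in $\{d<r_0\}$, and we put $W=(\dot y,|u|)$. In both cases $W$ is continuous in time, and $|\dot W|\le CR^2$ by Lemma \ref{coord}. Hence $W$ and $|V|$ vary by at most $\Pi/10$ on $I$, where $\Pi=C_1R^{2/5}$ with $C_1$ large. At a fixed position, the velocities for which $W$ lies in a given ball of radius $a$ form a set of volume at most $Ca^3$.

The particles with $|V(t_0)|<\Pi$ or $|W-\hat W|(t_0)<\Pi$ have density at most $C\Pi^3$. As in \eqref{easy}, their field is at most $C\Pi^2$. We divide the rest into $O(\log^2R)$ classes
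\[
a\le|V(t_0)|<2a,\qquad a'\le|W-\hat W|(t_0)<2a',\qquad a,a'\in\{\Pi,2\Pi,4\Pi,\dots\}.
\]
During $I$, such a class has density at most $C\min\{a,a'\}^3$. By the energy bound, its mass is at most $Ca^{-2}$.

Each particle of the class spends a time at most $C\varrho/a'$ within distance $\varrho$ of $\hat X$. To see this, we distinguish three cases.
\begin{itemize}
\item If $W=V$, a fixed component of $X-\hat X$ is monotone on $I$ with speed at least $a'/4$.
\item If $|\dot y-\dot{\hat y}|(t_0)\ge a'/2$, the same is true of a fixed component of $y-\hat y$.
\item Otherwise $\big||u|-|\hat u|\big|\ge a'/4$ on $I$. The larger of $|u|$ and $|\hat u|$ never vanishes, so the corresponding particle is reflected at most once. Then $r-\hat r$ is monotone, with speed at least $a'/4$, on each of at most two subintervals.
\end{itemize}
It follows that
\[
\int_I\mathbf 1_{\{|X-\hat X|>\varepsilon\}}|X-\hat X|^{-2}\,ds\le\frac C{\varepsilon a'} .
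\]
We use the density bound at distances below $\varepsilon$, and this estimate with the mass bound at larger distances. The class then contributes to $\int_I|E(s,\hat X)|\,ds$ at most
\[
C\inf_{\varepsilon>0}\Big(\Delta\,\varepsilon\min\{a,a'\}^3+\frac1{\varepsilon a^2a'}\Big)\le C\sqrt\Delta .
\]
Altogether,
\[
\int_I|E(s,\hat X)|\,ds\le C\Delta(1+\Pi^2)+C\sqrt\Delta\log^2R\le C\Delta R^{4/5}\log^2R .
\]
Summing over at most $1+T/\Delta$ intervals gives \eqref{claim}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The data $f_0^\delta=\chi_\delta f_0$ are regular. Uniformly for small $\delta$, they have mass at least some $M_0>0$ and satisfy
\[
f_0^\delta\le C\jv^{-m},\qquad|\nabla f_0^\delta|\le C\jv^{2-m}\sigma^{-2}.
\]
By Theorem \ref{Qbound}, the velocity support of a regular solution stays bounded on bounded time intervals. So Proposition \ref{local} can be iterated, and it gives global regular solutions $f^\delta$.

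Fix $T$. By Theorem \ref{Qbound} and \eqref{tail}, $f^\delta\le C\jv^{-m}$ on $[0,T]$, uniformly in $\delta$. In case (I) the supports are also uniformly bounded. Thus Proposition \ref{key} applies with constants independent of $\delta$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $f^\delta$ converges to some $f$, locally uniformly on $[0,\infty)\times((\Ob\times\R^3)\setminus\Gamma)$. The limit is specular, has datum $f_0$, is locally Lipschitz off $\Gamma$, and satisfies \eqref{maingrad}.

The set $\{v:\sigma(x,v)<\varepsilon\text{ or }|v|>1/\varepsilon\}$ has $\jv^{2-m}dv$-measure tending to zero with $\varepsilon$, uniformly in $x$. Hence the densities, currents and kinetic energy densities converge uniformly on $[0,T]\times\Ob$, and so do the fields. Consequently $f$ solves \eqref{V}--\eqref{S} and conserves mass and energy.

The limits $\rho$ and $j$ are continuous and have the modulus $\omega$ in $x$. So the limit potential is admissible, and $E\in C^1([0,T]\times\Ob)$ by Lemma \ref{field}. By Theorem \ref{linear} and \eqref{comp}, $f$ is continuous up to $\Gamma$ and $C^1$ off $\Gamma$.
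\end{proof}

\section{Behaviour at the singular set}

\begin{proof}[\textbf{Proof of Theorem \ref{unique}}]
Let $f$ be the solution of Theorem \ref{main}, and fix $T$. All speeds in its support are bounded, and by \eqref{vel2} the values of $\sigma$ along a characteristic are comparable.

\textbf{Step 1. H\"older continuity.} By \eqref{expflat}, $f_0$ is constant on $\Gamma$. The constant is zero because the support is compact. Integrating \eqref{expflat} in $(r,u)$ and transporting along characteristics, we get
\[
f\le C\exp(-c\sigma^{-1/2}),\qquad|\nabla f|\le\exp(C\sigma^{-1/2}),
\]
the second bound being \eqref{maingrad}.

Take two points of $[0,T]\times\Ob\times\R^3$ at a small distance $h$, and define $\eta$ by $\eta^{-1/2}=\varepsilon\log(1/h)$. If $\sigma\ge\eta$ at one of them, then $\sigma\ge\eta/2$ on the segment joining them. The values of $f$ then differ by at most $h^{1-C\varepsilon}$. Otherwise both values are at most $Ch^{c\varepsilon}$. Choosing $\varepsilon$ small, we find that $f$ is H\"older continuous. By Lemma \ref{field}, $\nabla_{t,x}E\in C^\beta$ for some $\beta>0$.

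\textbf{Step 2. Uniqueness.} Lemma \ref{refined} and \eqref{kq} now give, for small $\sigma$,
\begin{equation}\label{small}
|\nabla f|\le C\sigma^{-C}\exp\big(C\sigma^{-(1-\beta)/2}-c\sigma^{-1/2}\big)\le C\exp(-c'\sigma^{-1/2}).
\end{equation}
So $\nabla f\to0$ at $\Gamma$, and $f\in C^1([0,T]\times\Ob\times\R^3)$. If $\tilde f$ is another classical solution, then Lemma \ref{L1}, \eqref{easy} and Gronwall's inequality give $\tilde f=f$.

\textbf{Step 3. H\"older continuity of the gradient.} Let $f_0\in C^{1,\mu}$. Since $f$ is Lipschitz, we may now take $\beta=\mu$.

On a set where $\sigma$ is bounded below, the number of reflections is bounded and they are uniformly transversal. There the flow is piecewise $C^{1,\mu}$ and $\nabla f$ is continuous, so $\nabla f\in C^\mu$.

It remains to compare $\nabla f$ at two points a distance $h$ apart, where the value $\sigma$ at the first point is small. Fix $\gamma\in(\frac{1-\mu}2,\frac12)$. If $h\ge\exp(-\sigma^{-\gamma})$, then \eqref{small} gives $|\nabla f|\le Ch$ at both points. So we assume $h<\exp(-\sigma^{-\gamma})$. Then every fixed power of $\sigma^{-1}$ and of $e^K$, with $K$ as in Lemma \ref{refined}, is $O(h^{-\varepsilon})$ for every $\varepsilon>0$.

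Consider the two backward characteristics, and mark the second one with primes. The functions $z$, $r$, $u^2$ and $ru$ are Lipschitz and specular. Take each of them as a datum at time $s$, and apply Lemma \ref{refined} along the segment joining our two points. This shows that their values on the two characteristics differ by $O(h^{2/3})$ at each earlier time $s$. Hence $\big||u|-|u'|\big|\le Ch^{1/3}$ always, and $|u-u'|\le Ch^{1/3}$ whenever $r\ge h^{1/3}$.

There are $O(1/\sigma)$ reflections, and $|u|\simeq\sigma$ when $r<h^{1/3}$. So the times at which $r<h^{1/3}$ have total measure $O(\sigma^{-2}h^{1/3})$.

Write \eqref{sys} as $\dot\Xi=\mathcal M\Xi$ with $\Xi=(p,B)$. In the region under consideration, the $C^\mu$ norm of $\mathcal M$ as a function of $(s,z,r,u)$ is $O(\sigma^{-C})$. Therefore
\[
\int|\mathcal M-\mathcal M'|\,ds\le Ch^{\mu/3-\varepsilon}.
\]
At time $0$, $\Xi$ is a $C^\mu$ function of $(x,v)$, and it is specular by \eqref{comp}. Hence $|\Xi(0)-\Xi'(0)|\le Ch^{\mu/3}$.

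By Lemma \ref{refined}, the propagator of \eqref{sys} is $O(h^{-\varepsilon})$. Duhamel's formula now shows that the values of $\Xi$ at our two points differ by $O(h^{\mu/3-C\varepsilon})$. By \eqref{kq}, the same holds for $\nabla f$. This proves $f\in C^{1,\lambda}$ for $\lambda<\mu/3$, and the regularity of $\phi$ follows from the Schauder estimates.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
Fix $y_0\in\partial\Omega$ and put $\nu_0=\nu(y_0)$. Let $\psi\ge0$ be smooth and supported in the unit ball of $\R^6$, with $\nabla_x\psi(0)=0$ and $\nabla_v\psi(0)=\nu_0$. For $l_0$ large, set
\[
f_0(\zeta)=\sum_{l\ge l_0}h_l^{1+\mu}\,\psi\Big(\frac{\zeta-\zeta_l}{h_l}\Big),\qquad h_l=8^{-l},\qquad\zeta_l=(y_0+3h_l\nu_0,\,0).
\]
The supports of the terms are disjoint and do not meet the wall. So $f_0\in C^{1,\mu}$, and $f_0$ and $\nabla f_0$ vanish on $\partial\Omega\times\R^3$. In particular \eqref{comp} holds.

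Suppose that $f$ is a compactly supported Lipschitz solution on $[0,T]$. Its potential is admissible, and $\nabla_{t,x}E\in C^\beta$ for every $\beta<1$ by Lemma \ref{field}. Choose $\beta$ with $(1-\beta)/4<1-\mu$.

Follow the characteristic starting at $\zeta_l$, and write $h=h_l$. Along it $\sigma\simeq h^{1/2}$, so $K\simeq h^{-(1-\beta)/4}$ in Lemma \ref{refined}. At time $0$ we have $u=0$, $q=0$ and $k=h^\mu$, so that
\[
B=0,\qquad p_1=\dots=p_6=0,\qquad p_0=Fh^\mu\simeq h^\mu .
\]
Let $0\le s\le s_1:=\varepsilon/K$ with $0<\varepsilon<1$. For large $l$ we have $s_1\le T$, and Lemma \ref{refined} gives
\[
|P(s)|+K|B(s)|\le Ch^\mu,\qquad|p(s)-p(0)|\le C(\varepsilon+K^{-1})h^\mu .
\]
Fix $\varepsilon$ small. For large $l$, \eqref{g} shows that $-Ch^\mu\le g\le-ch^\mu$ on $[0,s_1]$. The second equation in \eqref{sys} then gives $B(s_1)\le-c\varepsilon h^\mu/K$.

Since $\sigma K\to0$ as $l\to\infty$, the term $FB$ dominates $ug$ in \eqref{kq}. Hence
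\[
|\partial_rf(s_1,Z(s_1))|\ge\frac{c\varepsilon h^\mu}{K\sigma^2}\ge c'\varepsilon\,h^{\mu-1+(1-\beta)/4}\longrightarrow\infty\qquad(l\to\infty).
\]
This contradicts the Lipschitz continuity of $f$.
\end{proof}

\end{document}
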